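\documentclass[11pt]{article}

\usepackage{amsthm, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\la}{\longrightarrow}

\begin{document}

\title{On bicanonical forms and rational maps \\
from a general surface in $\mathbb P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
Guerra and Pirola proved that a dominant rational map from a very general
surface of degree $5\leq d\leq 11$ in $\bP^3$ to a surface of general type
is birational. We give a short proof, which compares the Riemann-Roch
formula with the size of the Jacobian ideal and needs no count of moduli.
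The same computation covers all $d\geq 5$ and all non-rational targets,
so it also gives a new proof of a theorem of Lee and Pirola.
\end{abstract}

\section{Introduction}

For a smooth complex projective variety $X$ of general type, let $s(X)$
be the number of subfields of finite index in $\bC(X)$, containing $\bC$,
which are function fields of varieties of general type. Thus $s(X)=1$ means
that every generically finite dominant rational map from $X$ to a variety
of general type is birational.

Guerra and Pirola \cite{GP} conjectured that $s(X)=1$ for a very general
hypersurface of general type. Morphisms from general hypersurfaces had
been studied earlier by Amerik \cite{Amerik}. The main theorem of \cite{GP}
(thm.\ 4.2.1) establishes $s(X)=1$ for surfaces in $\bP^3$ of degree
$5\leq d\leq 11$. There, as here, {\em general} means outside a countable
union of proper subvarieties. Their proof first shows that a target surface
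would be simply connected with $p_g=0$. It then bounds the number of moduli
of the target by $19$, using the semistability of the cotangent bundle.
Finally it estimates the moduli of the ramification curve, by means of
rigidity, bend and break, and the Cayley-Bacharach property.

Lee and Pirola \cite{LP} extended the theorem to all degrees and to all
non-rational targets, by counting moduli of plane curves mapped to the
target. Their argument uses the bound of $19$ moduli, appeals to the theorem
of \cite{GP} in low degree, and treats elliptic surfaces separately. For
recent work on morphisms in higher dimension see \cite{LLZ}.

In this paper we prove both theorems at once, using no result from either
paper (see \ref{main}):
\medskip

\noindent{\bf Theorem.}
{\em Let $X\subset\bP^3$ be a general surface of degree $d\geq 5$. Every
dominant rational map from $X$ to a non-rational surface is birational.
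In particular $s(X)=1$.}
\medskip

Resolve the map to a morphism $h:Z\to Y$, and consider the kernel $N$ of
the trace
$$H^0(Z,K_Z+h^*K_Y)\la H^0(Y,2K_Y).$$
Multiplication by the Jacobian determinant of $h$ turns the elements of $N$
into bicanonical forms on $X$, that is into polynomials of degree $2d-8$.
The proof rests on the following observation (see \ref{key}):
\medskip

\noindent{\bf Proposition.}
{\em These polynomials belong to the Jacobian ideal of $X$.}
\medskip

The reason is that the map follows every first order deformation of the
general surface $X$. Hence the square of a Kodaira-Spencer class comes from
$Y$, and is orthogonal to whatever has trace zero. By Macaulay duality, only
elements of the Jacobian ideal are orthogonal to all these squares.
If $K_Y$ is nef and $\deg h\geq 2$, the Riemann-Roch formula shows that $N$
is too large for the proposition to hold (compare \ref{lower} with
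\ref{upper}), and the theorem follows.

The tools are classical. The compatibility of Kodaira-Spencer classes with a
morphism is basic in Horikawa's theory \cite{Horikawa}. We obtain these
classes from derivations of the ground field, a standard device (see for
instance \cite{Buium}) which saves us from constructing families. The
computation of their products in the Jacobian ring, known as the Yukawa
coupling, goes back to Carlson and Griffiths \cite{CG}. From \cite{GP},
\S 3.1, we borrow the way of writing the Hurwitz formula; the trace of
canonical forms, without the twist by $K_Y$, is used in \cite{GP}, \S 3.3.
Apart from the basic theory of surfaces and of coherent cohomology, we quote
only the theorems of Macaulay (\ref{macaulay}) and of Noether-Lefschetz
(\ref{NL}).

\section{Morphisms of surfaces}

This section concerns arbitrary smooth projective surfaces over $\bC$. We
attach to a surjective morphism a space of sections, and we bound its
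dimension from below. All sheaves are algebraic. For a surjective morphism
of surfaces $g:V\to W$ we write
$$j_g=\det(dg)\in H^0(V,K_V-g^*K_W).$$
The divisor of $j_g$ is the ramification divisor of $g$.

\subsection{Kodaira-Spencer classes}

Let $\delta$ be a derivation of the field $\bC$, that is an additive map
$\bC\to\bC$ satisfying the Leibniz rule. A {\em lifting} of $\delta$ to an
open subset $U$ of a smooth surface $V$ is a derivation of $\cO_U$ which
agrees with $\delta$ on the constants.

Liftings exist if $U={\rm Spec}\,B$ is affine. Indeed, make
$B[\epsilon]/(\epsilon^2)$ into a $\bC$-algebra by
$c\mapsto c+\epsilon\,\delta(c)$. Since $B$ is smooth, the identity of $B$
lifts to a homomorphism of $\bC$-algebras $B\to B[\epsilon]/(\epsilon^2)$,
and the coefficient of $\epsilon$ is a lifting of $\delta$.

The difference of two liftings is $\bC$-linear, so it is a vector field.
Therefore liftings $\delta_a$ on the sets of an open cover give a cocycle
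$\{\delta_b-\delta_a\}$, whose class
$$\xi_V\in H^1(V,T_V)$$
depends only on $\delta$. Cup product followed by exterior product defines
$$\theta_V=\xi_V\wedge\xi_V\in H^2(V,-K_V).$$

\begin{lemma}\label{functorial}
For every surjective morphism $g:V\to W$ of smooth projective surfaces and
every $\delta$, we have
$$j_g\,\theta_V=g^*\theta_W \quad\mbox{in } H^2(V,-g^*K_W).$$
\end{lemma}

\begin{proof}
Take affine covers $\{V_a\}$ and $\{W_a\}$ with $g(V_a)\subset W_a$, and
liftings $\delta_a$ on $V_a$ and $\delta'_a$ on $W_a$. Then
$v_a=\delta_a\circ g^*-g^*\circ\delta'_a$ is a derivation from
$\cO(W_a)$ to $\cO(V_a)$ which kills the constants, hence a section of
$g^*T_W$ over $V_a$. Since
$$v_b-v_a=dg(\delta_b-\delta_a)-g^*(\delta'_b-\delta'_a),$$
we have $dg(\xi_V)=g^*\xi_W$ in $H^1(V,g^*T_W)$. Now take the exterior
square of both sides.
\end{proof}

\subsection{Sections of trace zero}

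Let $h:Z\to Y$ be a surjective morphism of smooth projective surfaces, of
degree $m$, and set $D=h^*K_Y$.

\begin{definition}\label{defN}
We denote by $N\subset H^0(Z,K_Z+D)$ the annihilator, under Serre duality,
of the image of
$$h^*:H^2(Y,-K_Y)\la H^2(Z,-D).$$
\end{definition}

The transpose of this map is the trace mentioned in the introduction, so
$N$ is its kernel.

\begin{proposition}\label{lower}
If $K_Y$ is nef and $m\geq 2$, then
$$\dim N\geq \chi(\cO_Z)-\chi(\cO_Y)+\tfrac12\,K_Z\cdot D-1.$$
\end{proposition}

\begin{proof}
The trace of functions makes $\cO_Y$ a direct summand of $h_*\cO_Z$, and
$H^1(Y,h_*\cO_Z\otimes\cO_Y(-K_Y))$ injects into $H^1(Z,-D)$ by the Leray
spectral sequence. Hence $h^1(-D)\geq h^1(-K_Y)$. Since $D$ is nef, a
non-zero section of $-D$ has no zeros, so $h^0(-D)\leq 1$. It follows that
$$\dim N\geq h^2(-D)-h^2(-K_Y)\geq \chi(-D)-\chi(-K_Y)-1.$$
The Riemann-Roch formula gives
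$$\chi(-D)=\chi(\cO_Z)+\tfrac12 D^2+\tfrac12 K_Z\cdot D,\qquad
\chi(-K_Y)=\chi(\cO_Y)+K_Y^2,$$
and we conclude because $D^2=mK_Y^2\geq 2K_Y^2$.
\end{proof}

\section{Jacobian ideal of a surface}

We collect here what is needed about the Jacobian ideal of a smooth surface
in $\bP^3$. Generality is assumed only in the last subsection.

\subsection{Macaulay duality}

Let $S=\bC[x_0,\dots,x_3]=\bigoplus S_n$, with $S_n=0$ for $n<0$. Let
$X\subset\bP^3$ be a smooth surface with equation $F\in S_d$, let $H$ be its
hyperplane class, and assume that
$$k=d-4\geq 1.$$
We fix an isomorphism $\cO_X(K_X)\cong\cO_X(k)$. For every $n$ the
restriction $S_n\to H^0(\cO_X(n))$ is surjective with kernel $FS_{n-d}$, and
$H^1(\cO_X(n))=0$.

The Jacobian ideal $J\subset S$ is generated by the partial derivatives
$F_0,\dots,F_3$, which have degree $k+3$. By Euler's formula $F\in J$, so
the $F_i$ have no common zero in $\bP^3$. In this situation Macaulay's
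theorem reads as follows (see \cite{Voisin}, \S 6.2.2):

\begin{theorem}\label{macaulay}
The space $(S/J)_{4d-8}$ has dimension $1$, and for $0\leq n\leq 4d-8$ the
multiplication
$$(S/J)_n\times (S/J)_{4d-8-n}\la (S/J)_{4d-8}$$
is a perfect pairing.
\end{theorem}

Note that $4d-8=2k+2d$. Let $e\in H^1(X,T_X(-d))$ be the extension class of
the normal sequence
\begin{equation}\label{normal}
0\la T_X\la T_{\bP^3}|_X\stackrel{dF}{\la}\cO_X(d)\la 0.
\end{equation}
In any twist of this sequence, the coboundary of a form $G$ is $Ge$.
We have $e\wedge e\in H^2(X,\cO_X(-k-2d))$.

\begin{lemma}\label{socle}
The linear map
$$\lambda:S_{2k+2d}\la H^2(X,K_X)\cong\bC,\qquad
\lambda(P)=P\cdot(e\wedge e),$$
has kernel $J_{2k+2d}$.
\end{lemma}

\begin{proof}
Since $F_i=dF(\partial/\partial x_i)$ is the image of a section of
$T_{\bP^3}(-1)$, we have $F_i\,e=0$. So $\lambda$ vanishes on $J_{2k+2d}$,
which is a hyperplane by \ref{macaulay}. By Serre duality it remains to show
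that $e\wedge e\neq 0$.

The Euler sequence and its dual, restricted to $X$, give
$$H^0(T_{\bP^3}|_X(-d))=0,\qquad H^1(\Omega^1_{\bP^3}|_X(4-2d))=0.$$
The first vanishing shows that $e\neq 0$. Since
$\wedge^2T_{\bP^3}\cong\Omega^1_{\bP^3}(4)$, the second exterior power of
(\ref{normal}), twisted by $\cO_X(-2d)$, is
$$0\la \cO_X(-k-2d)\la \Omega^1_{\bP^3}|_X(4-2d)\la T_X(-d)\la 0.$$
Its coboundary on $H^1(T_X(-d))$ is, up to sign, the exterior product with
$e$. This coboundary is injective by the second vanishing, hence
$e\wedge e\neq0$.
\end{proof}

\subsection{Multiples of a given form}

For an integer $r\leq k$ and a non-zero form $\rho\in S_{k-r}$ define
$$A_\rho=\{Q|_X:\ Q\in S_{k+r},\ \rho Q\in J\}\subset H^0(\cO_X(k+r)).$$

\begin{lemma}\label{upper}
If $0\leq r\leq k$, then
$$\dim A_\rho\leq \binom k3+3\binom r3-\dim S_{r-4}.$$
\end{lemma}

\begin{proof}
The $F_i$ define a finite morphism $\bP^3\to\bP^3$. Consider the fibre over a
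point which is not in the image of $\{\rho=0\}$. We obtain a basis
$P_0,\dots,P_3$ of $J_{k+3}$ such that the ideal $I=(P_1,P_2,P_3)$ defines a
finite set disjoint from $\{\rho=0\}$. A complete intersection ideal is
unmixed, so $\rho$ is not a zero divisor in $S/I$.

Let $A=\{Q\in S_{k+r}:\rho Q\in J\}$. Multiplication by $\rho$ then embeds
$A/I_{k+r}$ in $J_{2k}/I_{2k}$, and the latter space is spanned by
$P_0S_{k-3}$. Therefore
$$\dim A\leq \dim S_{k-3}+\dim I_{k+r}\leq
\dim S_{k-3}+3\dim S_{r-3}=\binom k3+3\binom r3.$$
Finally $F\in J$, so $A$ contains $FS_{r-4}$ and $A_\rho=A/FS_{r-4}$.
\end{proof}

\subsection{Generality}

We recall the Noether-Lefschetz theorem (see \cite{Voisin}, ch.\ 3):

\begin{theorem}\label{NL}
If $d\geq 4$ and $F$ lies outside a suitable countable union of proper
subvarieties of $S_d$, then $X$ is smooth and ${\rm Pic}(X)$ is generated
by $H$.
\end{theorem}

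Since there are only countably many polynomials over $\bQ$, the following
conditions also hold outside a countable union of proper subvarieties.

\begin{definition}\label{general}
The smooth surface $X$ is called general if
\begin{enumerate}
\item[i)] ${\rm Pic}(X)$ is generated by $H$;
\item[ii)] the coefficients of $F$ are algebraically independent over $\bQ$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{yukawa}
Let $X$ be general and let $P\in S_{2k}$. If $P\,\theta_X=0$ in
$H^2(X,K_X)$ for every derivation $\delta$ of $\bC$, then $P\in J$.
\end{proposition}

\begin{proof}
Fix $G\in S_d$. The coefficients of $F$ are part of a transcendence basis of
$\bC$ over $\bQ$, and on such a basis a derivation of $\bC$ can be prescribed
arbitrarily. So there is a derivation $\delta$ which, applied to the
coefficients, sends $F$ to $G$.

By its action on coefficients, $\delta$ defines a derivation of
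$\cO_{\bP^3}$. Choose local vector fields $v_a$ on $\bP^3$ such that
$dF(v_a)=G$ along $X$. Then $\delta-v_a$ preserves the ideal of $X$, so it
induces a local lifting of $\delta$ to $X$. The differences of these liftings
are the fields $(v_a-v_b)|_X$, which represent, up to sign, the coboundary of
$G$ in (\ref{normal}). Thus
$$\xi_X=\pm\, Ge,\qquad \theta_X=G^2\,(e\wedge e).$$
The hypothesis now says that $\lambda(PG^2)=0$ for all $G\in S_d$. The
squares $G^2$ span $S_{2d}$, so $PS_{2d}\subset J$ by \ref{socle}, and
$P\in J$ by \ref{macaulay}.
\end{proof}

\section{Rational maps from a general surface}

We show that the space $N$ of a rational map embeds in one of the spaces
$A_\rho$. The main result follows by comparing the two dimensions.

\subsection{Ramification}\label{ramification}

Let $X$ be a general surface of degree $d=k+4\geq5$, let $Y$ be a smooth
projective surface, and let $f:X\dashrightarrow Y$ be a dominant rational
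map of degree $m$. Choose a sequence of blow-ups of points $\phi:Z\to X$ such
that $h=f\circ\phi$ is a morphism:
$$X\stackrel{\phi}{\longleftarrow}Z\stackrel{h}{\la}Y.$$
Let $E$ and $R$ be the divisors of $j_\phi$ and $j_h$, and let $D=h^*K_Y$.
Then
\begin{equation}\label{hurwitz}
K_Z\sim k\,\phi^*H+E\sim D+R.
\end{equation}
By \ref{general} i) there is an integer $r$ such that
$$\phi_*D\sim rH,\qquad \phi_*R\sim (k-r)H.$$
The divisor $\phi_*R$ is effective, possibly zero. Hence $r\leq k$, and
$\phi_*R$ is cut out on $X$ by a non-zero form $\rho\in S_{k-r}$. Let $N$ be
the space attached to $h$ in \ref{defN}.

\begin{proposition}\label{key}
For every $\eta\in N$, the bicanonical form on $X$ which corresponds to
$j_h\eta\in H^0(Z,2K_Z)$ is the restriction of a polynomial $\rho Q\in J$,
with $Q\in S_{k+r}$. In particular
$$\dim N\leq \dim A_\rho.$$
\end{proposition}

\begin{proof}
By the birational invariance of bicanonical forms, there is a unique
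$\omega\in H^0(X,2K_X)$ such that
$$j_h\,\eta=j_\phi^2\,\phi^*\omega.$$
The form $\omega$ vanishes on the divisor $\phi_*R$, so $\omega=(\rho Q)|_X$
for some $Q\in S_{k+r}$. The map $\eta\mapsto Q|_X$ is linear and injective.

Let $\delta$ be any derivation of $\bC$. Applying \ref{functorial} first to
$\phi$ and then to $h$, we find in $H^2(Z,K_Z)$:
$$j_\phi\,\phi^*(\omega\,\theta_X)
=(j_\phi^2\,\phi^*\omega)\,\theta_Z
=\eta\, j_h\,\theta_Z
=\eta\; h^*\theta_Y=0,$$
where the last equality is the definition of $N$. The map
$j_\phi\,\phi^*:H^2(X,K_X)\to H^2(Z,K_Z)$ is the pull-back on top degree
cohomology, which is an isomorphism. Hence $\omega\,\theta_X=0$ for all
$\delta$, and $\rho Q\in J$ by \ref{yukawa}.
\end{proof}

\begin{remark}\em
As an illustration, let $f$ be the projection of $X$ to $\bP^2$ from the
point $(1:0:0:0)$. Then $\rho=F_0$, and all multiples of $\rho$ do lie
in $J$.
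\end{remark}

\subsection{Main result}

\begin{theorem}\label{main}
Let $X\subset\bP^3$ be a general surface of degree $d\geq 5$, and let $Y$ be
a surface of general type, or more generally any non-rational surface. Then
every dominant rational map $f:X\dashrightarrow Y$ is birational.
\end{theorem}

\begin{proof}
We may take $Y$ smooth and projective. Since $q(Y)\leq q(X)=0$ and $Y$ is not
rational, $Y$ is not ruled. After replacing $Y$ with its minimal model we may
therefore assume that $K_Y$ is nef (see \cite{BHPV}). We use the notation of
\S\ref{ramification}, and we suppose that $m\geq 2$.

Since $D$ is nef we have $rd=D\cdot\phi^*H\geq 0$ and $D\cdot E\geq0$. With
(\ref{hurwitz}) this gives
$$0\leq r\leq k,\qquad K_Z\cdot D\geq rk(k+4).$$
A section of $D$ defines a section of $\cO_X(r)$ outside finitely many
points, hence on all of $X$. So $p_g(Y)\leq h^0(Z,D)\leq\dim S_r$, and
$$\chi(\cO_Z)-\chi(\cO_Y)\geq p_g(X)-p_g(Y)\geq\binom{k+3}{3}-\dim S_r.$$
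Now \ref{lower}, \ref{key} and \ref{upper} yield
$$\binom{k+3}{3}-\dim S_r+\frac{rk(k+4)}{2}-1\ \leq\ \dim N\ \leq\
\binom k3+3\binom r3-\dim S_{r-4}.$$
Since $\binom{k+3}{3}-\binom k3-1=\frac32k(k+1)$, we can rewrite this as
\begin{equation}\label{final}
\frac{3k(k+1)}{2}+\frac{rk(k+4)}{2}\ \leq\
3\binom r3+\dim S_r-\dim S_{r-4}.
\end{equation}
The difference $\dim S_r-\dim S_{r-4}$ equals $2r^2+2$ for $r\geq1$, and $1$
for $r=0$. Hence the right side of (\ref{final}) is at most
$$\tfrac12r^3+2r^2+2.$$
On the other hand $k\geq1$ and $k\geq r$, so the left side is at least
$$\tfrac12r^3+2r^2+3.$$
This contradiction shows that $m=1$.
\end{proof}

\end{document}
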